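\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand\Pb{\mathbb{P}}
\newcommand\Eb{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\newcommand\D{\mathbb{D}}
\newcommand\cT{\mathcal{T}}
\newcommand\cB{\mathcal{B}}
\newcommand\eps{\varepsilon}
\newcommand\Poi{\operatorname{Poi}}
\newcommand\KL{\operatorname{KL}}

\begin{document}

\title{Bootstrap Percolation and Monotone Cascades\\ on Arbitrary Tree-like Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
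\maketitle

\begin{abstract}
Bootstrap percolation, $k$-core peeling and default contagion are monotone cascades: the state of a vertex is an increasing function of the states of its neighbors. Their outcome is commonly predicted by message-passing equations, which treat these neighbors as independent. The prediction has been proved for random graphs described by a kernel or a degree distribution. We prove it for every network with independent edges, deterministic graphs included, whose neighborhoods are tree-like up to a radius of order $\eps^{-1}\log\log n$. For each vertex and each round, including the last, the law of the state lies between the solutions of the equations perturbed by $-\eps$ and by $+\eps$. The theorem needs no limit object, degree bound or stability condition, and every vertex may follow its own rule. The radius is optimal up to a constant factor. We deduce resilience criteria for such networks and a fixed point description of the final size for edge probability matrices of arbitrary rank.
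\end{abstract}

\section{Introduction}

\textit{Bootstrap percolation} is a simple rule for the spread of an infection on a graph. Some vertices are infected at the outset, and any other vertex joins them once it sees enough infected neighbors. The process goes back to the work of \citet{CLR} on disordered magnets. Its relatives include the fractional threshold model of \citet{Watts}, the peeling algorithm for the $k$-core, and default cascades among banks \citep{EN,RV,ACM}. All of these are \textit{monotone cascades}. For each of them one wants to know how far the cascade gets, and whether a small shock can set off a large one.

For random graphs the answers have been found one model at a time. Random regular graphs were treated by \citet{BP}, given degree sequences by \citet{Amini} and \citet{Lelarge}, and the Erd\H{o}s--R\'enyi graph by \citet{JLTV}. Rank one models were analyzed by \citet{AFP} and \citet{DMP}, and a block model by \citet{TGL}. \citet{DL} passed to unbounded rank. For a directed version of the model of \citet{BJR} with a continuous kernel on a compact type space, they identified the final fraction with the least fixed point of an integral operator, under a derivative condition, and gave criteria for resilience. The $k$-core has a parallel history \citep{PSW,Riordan,BCZ}. General update rules on random graphs with finitely many types were studied by \citet{CLeeR} under a stability assumption, and equilibria with continuous monotone responses were studied through local weak limits by \citet{AW}.

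These results describe a sequence of graphs through a limiting model. In applications one is handed a single network, or a single matrix of edge probabilities. The standard tool is then a system of \textit{message-passing} equations with one unknown for each directed edge \citep{SM,GP}. Equations of the same kind were conjectured by \citet{Hurd} to describe the equilibrium of clearing cascades on inhomogeneous financial networks. On a tree-like graph they are clearly correct for the first few rounds. The difficulty is that a cascade may last far longer than it takes to go around a cycle, and that a vanishing fraction of the vertices may decide its outcome. In particular, the final size is not a function of the local weak limit (Section~\ref{sec:wave}).

In this paper we show that the equations of the finite network remain correct for all time. We allow arbitrary independent edges and arbitrary monotone rules, with more than two states if each edge transmits in one direction. Suppose that neighborhoods of radius $C\eps^{-1}\log\log n$ are trees with probability at least $1-\eps/40$. Theorem~\ref{thm:main} then places the law of every vertex, at every time, between two solutions of the message-passing equations, one perturbed by $-\eps$ and the other by $+\eps$. The perturbation amounts to exchanging a fraction $\eps$ of the vertices between the seeds and the immune vertices. Hence the unperturbed equations are accurate for most parameter values on every such network (Corollary~\ref{cor:ae}). Theorem~\ref{thm:sharp} shows that a radius $c\,\eps^{-1}\log\log n$ does not suffice. Theorem~\ref{thm:res} decides resilience by means of a weighted non-backtracking operator.

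The closest earlier argument is that of \citet{Riordan} for the $k$-core. From it we take the plan of finding a local property that reproduces itself with overwhelming probability, and the observation that random deletions are likely to cut any given long path (his Lemma~1). We replace his recursive construction by a single entropy inequality. It is a variant of an inequality of \citet{GPiza}, which we prove by the coupling method of \citet{Marton}. This step is uniform over all networks and rules, gives bounds in both directions, and can be repeated for any number of rounds. The scale $\log\log n$ also appears in \citet{CFKR}, who show that the critical seed density for threshold two is $O(d^{-2})$ on $d$-regular graphs with girth of this order.

Section~\ref{sec:model} describes the model and states the results, and Section~\ref{sec:proofs} contains the main proofs. Applications follow in Section~\ref{sec:app}. Appendix~\ref{app:coupling} couples the graph with a branching process, and Appendix~\ref{app:aux} proves the auxiliary lemmas.

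\section{Model and results}\label{sec:model}

{\em Random graph model:}
Let $n\ge3$. Every vertex $v\in[n]$ carries a random mark $\omega_v$, and every pair of vertices a random mark $\xi_{uv}=\xi_{vu}$. The marks are independent and take countably many values. Their distributions are arbitrary and may all differ. A special value $\circ$ of the pair marks, called \textit{null}, means that there is no edge. The other values may encode a direction or a weight. We write $G$ for the resulting graph, $N(v)$ for the neighborhood of $v$, and $p_{uv}=\Pb(\xi_{uv}\ne\circ)$. The values $p_{uv}\in\{0,1\}$ are allowed, so every deterministic graph is included. The \textit{star} of $v$ is $S_v=(\omega_v,(\xi_{vw})_{w\ne v})$.

{\em Monotone cascade:}
The states are $0,1,\dots,K$. Vertex $v$ has a \textit{rule} $f_v(S_v;x)\in\{0,\dots,K\}$ that is non-decreasing in $x\in\{0,\dots,K\}^{N(v)}$. The cascade is
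\[
Y_v(-1)=0,\qquad Y_v(t)=f_v\big(S_v;(Y_w(t-1))_{w\in N(v)}\big),\quad t\ge0 .
\]
It is non-decreasing in $t$ and reaches a final state $Y_v(\infty)$ by round $nK$. For $K=1$ we call $\D_t=\{v:Y_v(t)=1\}$ the infected set. A vertex whose rule is identically $K$ is a \textit{seed}, and one whose rule is identically $0$ is \textit{immune}. Bootstrap percolation is the case $f_v=1\{\sum_w x_w\ge r_v\}$. The threshold $r_v$ may be random and may depend on the degree of $v$.

\begin{assumption}\label{ass:echo}
Either $K=1$, or the mark of each edge names one endpoint as the sender, and the rule of the sender ignores the state of the other endpoint.
\end{assumption}

This assumption is in force throughout. It places no restriction on cascades with two states.

{\em Branching process:}
A \textit{link} is a triple $(u,v,\xi)$, where $\xi\ne\circ$ is a possible value of $\xi_{uv}$. It stands for a message from $u$ to $v$. A \textit{root} is a link or a vertex. For a link $e=(u,v,\xi)$, the random tree $\cT_e$ starts with a particle labeled $u$. This particle receives an independent copy of $S_u$ in which the entry $\xi_{uv}$ is set to $\xi$. For every neighbor $w\ne v$ in this copy, with mark $\xi'$ say, it has a child, from which grows an independent copy of $\cT_{(w,u,\xi')}$. We also attach a \textit{parent} labeled $v$, which has no star. For a vertex $e=u$ the definition is the same, except that there is no parent and all neighbors give children. In subscripts we identify a particle with its link.

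For an integer $T\ge1$ put
\begin{align*}
\delta_T&=\sup_e\Pb(\text{a label is repeated among the parent and generations $0,\dots,2T$ of $\cT_e$}),\\
\rho_T&=n^{-2}\sum_{u,v\in[n]}\Pb(\text{independent copies of $\cT_u$ and $\cT_v$ share a label in generations $0,\dots,T$}).
\end{align*}
The quantity $\delta_T$ measures how tree-like the network is, while $\rho_T$ is only needed for concentration. If the pairs with $p_{uv}>0$ form a graph of girth larger than $4T$, then $\delta_T=0$. Random graphs with small edge probabilities are treated in Section~\ref{sec:rank}.

\subsection{Results}

{\em Related operators:}
A \textit{profile} $m$ assigns to every link $e$ a law on $\{0,\dots,K\}$. We describe this law by its tail probabilities $m_e(y)$, $1\le y\le K$, and compare profiles pointwise. Let $e$ be a root whose first particle has label $u$. Sample the star $S$ of that particle. Let each child $c$ supply an independent input $x_c$ with law $m_c$, and let the parent, if there is one, supply $0$. Define
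\[
\Psi_e(m;y)=\Pb\big(f_u(S;x)\ge y\big).
\]
The message-passing equations are the iteration $m(t)=\Psi(m(t-1))$ started from $m(-1)=0$. For $\eps>0$ we define two perturbed iterations, for all roots $e$, by $m^\pm(-1)=0$ and
\begin{equation}\label{eq:mpm}
\begin{aligned}
m^-_e(t;y)&=\max\{\Psi_e(m^-(t-1);y)-\eps,\,0\},\\
m^+_e(t;y)&=\min\{\Psi_e(m^+(t-1);y)+\eps,\,1\}.
\end{aligned}
\end{equation}

\begin{lemma}[Monotonicity and least fixed points]\label{lem:mono}
The operator $\Psi$ preserves order. As $t\to\infty$, each of $m(t)$, $m^-(t)$ and $m^+(t)$ increases to the least fixed point of its iteration, which we denote by setting $t=\infty$.
\end{lemma}

\subsubsection{Final fraction of infected vertices.}

\begin{theorem}[Message passing is valid for all time]\label{thm:main}
Let $0<\eps\le1/2$, and suppose that an integer $T$ satisfies
\begin{equation}\label{eq:hyp}
T\ge\frac{40}{\eps}\log\frac{\log(nK)}{\eps}
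\qquad\text{and}\qquad
\delta_T\le\frac{\eps}{40}.
\end{equation}
Then the following holds for every $t\in\N_0\cup\{\infty\}$ and $1\le y\le K$.
\begin{enumerate}
\item For every vertex $v$,
\[
m_v^-(t;y)\le\Pb(Y_v(t)\ge y)\le m_v^+(t;y).
\]
\item For every $\lambda>0$, with probability at least $1-(8\delta_T+4\rho_T)\lambda^{-2}-n^{-1}$,
\[
\frac1n\sum_v m_v^-(t;y)-\lambda\le\frac{|\{v:Y_v(t)\ge y\}|}{n}\le\frac1n\sum_v m_v^+(t;y)+\lambda .
\]
\end{enumerate}
\end{theorem}

Some perturbation is unavoidable. On $G(n,2/n)$ with threshold one and seed probability $n^{-2}$, the unperturbed equations predict a large outbreak, although with high probability there is no seed at all. The next result shows that such parameter values are always exceptional.

Fix $0<s\le1$ and let $0\le q\le s$. Independently of everything else, make each vertex a seed with probability $q$ and immune with probability $s-q$, and otherwise keep its rule. Write $\Pb_q$ for this model and $m^q$ for its unperturbed iteration.

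\begin{corollary}[Exactness for most parameters]\label{cor:ae}
Under \eqref{eq:hyp}, for all $v$, $y$ and $t\in\N_0\cup\{\infty\}$,
\[
m_v^{q-\eps}(t;y)\le\Pb_q(Y_v(t)\ge y)\le m_v^{q+\eps}(t;y)\qquad\text{if }\eps\le q\le s-\eps,
\]
and
\[
\int_0^s\big|\Pb_q(Y_v(t)\ge y)-m^q_v(t;y)\big|\,dq\le4\eps .
\]
\end{corollary}

For fixed $K$, the integrated error thus tends to zero on any sequence of graphs whose girth grows faster than $\log\log n$, whatever the degrees and the rules. For fixed $\eps$ and $K$, condition \eqref{eq:hyp} holds once $n$ is large and the girth is at least $161\,\eps^{-1}\log\log n$. Only the constant can be improved.

\begin{theorem}[Optimality of the radius]\label{thm:sharp}
For every $0<\eps\le1/100$ there are graphs with $n\to\infty$ vertices and girth at least $(120\,\eps)^{-1}\log\log n$, carrying independent thresholds in $\{0,1,2\}$, such that $m_v^+(\infty;1)\le1/9$ for every $v$, and yet $\Pb(\D_\infty=[n])\to1$.
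\end{theorem}

\begin{remark}
Condition \eqref{eq:hyp} concerns every root, because a few vertices can ignite the whole network. It can fail for networks with large hubs or with some short cycles. In that case one may freeze a deterministic set $W$ of vertices in state $0$ or in state $K$. This gives lower and upper bounds for the cascade. The marks of the pairs between $v\notin W$ and $W$ can be absorbed into $\omega_v$, so Theorem~\ref{thm:main} applies to both bounds as soon as $G-W$ satisfies \eqref{eq:hyp}. We do not claim that the resulting bounds always agree.
\end{remark}

\subsubsection{Resilience.}

Consider a sequence of models with $K=1$, $n\to\infty$ and no seeds, so that $f_v(S_v;0)=0$. We omit the level $y=1$ from the notation.

\begin{assumption}\label{ass:seq}
There is a constant $\Delta\ge1$ with $\sum_wp_{vw}\le\Delta$ for all $v$. For every constant $A$, we have $\delta_T\to0$ when $T=\lceil A\log\log n\rceil$.
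\end{assumption}

We shock the network by turning each vertex into a seed independently with probability $q$.

\begin{definition}
Let $I_n(q)$ be the expected final fraction of infected vertices after the shock. The sequence is \textit{resilient} if $\lim_{q\downarrow0}\limsup_nI_n(q)=0$, and \textit{non-resilient} if $\inf_{q>0}\liminf_nI_n(q)>0$.
\end{definition}

Call a child of the first particle of $\cT_e$ \textit{contagious} if an input $1$ from this child alone makes the rule return $1$. For a bounded function $\varphi$ on the links put
\[
(\cB\varphi)_e=\Eb\sum_{c\text{ contagious}}\varphi_c .
\]
This is the derivative of $\Psi$ at zero. For the Watts model on a fixed graph it is the weighted non-backtracking matrix proposed by \citet{GP}, and it plays the role of the Fr\'echet derivative in \citet{DL}.

\begin{theorem}[Resilience]\label{thm:res}
Let Assumption~\ref{ass:seq} hold and fix $b,\gamma\in(0,1]$. For each $n$ let $\varphi$ be a function on the links with values in $\{0\}\cup[b,1]$.
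\begin{enumerate}
\item If $\cB\varphi\ge(1+\gamma)\varphi$ on all links and $\liminf_n n^{-1}\sum_v(\cB\varphi)_v>0$, then the sequence is non-resilient.
\item If $\varphi\ge b$ and $\cB\varphi\le(1-\gamma)\varphi$ on all links, then the sequence is resilient. Moreover, $\limsup_n\max_v\Pb(v\in\D_\infty)=O(q)$ as $q\downarrow0$.
\end{enumerate}
\end{theorem}

\section{Main proofs}\label{sec:proofs}

\subsection{Final fraction of infected vertices}

We first rewrite the cascade in terms of messages. To each message at time $t$ we then attach a \textit{certificate}, a proposed lower bound that depends only on a neighborhood of radius $T$. A neighborhood certifies a value if independent inputs on its boundary produce that value with overwhelming probability, even after an adversary erases of order $\log n$ of them. These inputs have the laws of the certificates at time $t-T$. Proposition~\ref{prop:frequent} shows that certificates are as large as $m^-$ predicts. Proposition~\ref{prop:correct} shows that, with high probability, they are all correct at once. Reversing the order of the states gives the upper bound.

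{\em Messages:}
Call a root \textit{present} if it is a vertex, or a link $(u,v,\xi_{uv})$ with $uv$ an edge of $G$. The \textit{unfolding} of a present root $e$ is defined like $\cT_e$, except that each particle labeled $w$ carries the actual star $S_w$. Let $g_e(S;x)$ be the rule of the first particle as a function of the inputs from its children, with input $0$ from the parent. With $z=0$, define
\begin{equation}\label{eq:messages}
X_e(-1)=z,\qquad X_e(t)=g_e\big(S;(X_c(t-1))_{c\text{ child of }e}\big),
\end{equation}
where the star $S$ and the children are those of the unfolding. The following identity is standard in the literature on threshold models, and holds on every graph.

\begin{lemma}[Messages determine the cascade]\label{lem:messages}
For all $v$ and $t\ge0$ we have $X_v(t)=Y_v(t)$.
\end{lemma}

We prove the lower bound for any \textit{message system}, that is, for \eqref{eq:messages} with arbitrary non-decreasing functions $g_e$ and initial value $z\in\{0,K\}$. For such a system, $\Psi$ is defined using $g_e$, and the iterations $m$ and $m^-$ start from the point mass at $z$.

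Assume \eqref{eq:hyp}, write $\delta=\delta_T$, and put
\[
\theta=\eps/3,\qquad h=\lceil\log(30n^3K/\eps)\rceil,\qquad k=16h .
\]
Let $\Lambda=\eps^{-1}\log(nK)$, so that $\Lambda\ge1/\eps\ge2$. Then $h\le5\Lambda$, hence $k+h/\theta\le11h/\eps\le55\Lambda^2$. Also $(1-\theta)^T\le\Lambda^{-13}$. Therefore
\begin{equation}\label{eq:constants}
(1-\theta)^T(k+h/\theta)\le\frac{\eps}{10},\qquad 3n^2Ke^{-h}\le\frac{\eps}{10n}.
\end{equation}

{\em Cones:}
The \textit{cone} of a tree consists of the labels and stars of generations $0,\dots,T-1$. These are the \textit{inner} particles. The cone determines the links of the particles in generation $T$, which we call its \textit{leaves}. We write $\tau'_e$ for the cone of $\cT_e$ and $\tau_e$ for the cone of the unfolding.

Given values $x=(x_\ell)$ at the leaves of a cone $\tau$, we apply the functions $g$ generation by generation and obtain a value $\Phi_\tau(x)$ at the first particle. The function $\Phi_\tau$ is non-decreasing, and
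\begin{equation}\label{eq:Tstep}
X_e(t)=\Phi_{\tau_e}\big((X_\ell(t-T))_\ell\big)\qquad\text{for }t\ge T-1 .
\end{equation}
For $t<T$, the message $X_e(t)$ is a function $\Phi^t_{\tau_e}$ of the cone alone. For $1\le y\le K$ define the \textit{margin} $H_y(x)$ as the least number of coordinates of $x$ that must be reset to $0$ to bring $\Phi_\tau(x)$ below $y$. If $\Phi_\tau(0)\ge y$, set $H_y=\infty$. The margin is non-decreasing in $x$ and non-increasing in $y$, and
\begin{equation}\label{eq:lip}
H_y(x')\le H_y(x)+|\{\ell:x'_\ell>x_\ell\}| .
\end{equation}

A cone is \textit{simple} if the labels of its inner particles, its leaves and its parent are all distinct. A cone $\tau$ is \textit{sound} if, given $\tau'_e=\tau$, the repetition in the definition of $\delta_T$ has probability at most $1/8$. Sound cones are simple, and Markov's inequality gives
\begin{equation}\label{eq:sound}
\Pb(\tau_e'\text{ is not sound})\le8\delta .
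\end{equation}

We need two lemmas. They are proved in Appendices~\ref{app:aux} and~\ref{app:coupling}, respectively.

\begin{lemma}[Thinning]\label{lem:thin}
Let $Z$ have finitely many independent coordinates in $\{0,\dots,K\}$. Obtain $Z'$ by resetting each coordinate to $0$ independently with probability $\theta$. For every set $E$ with $\Pb(Z\in E)>0$,
\[
\Eb\min_{x\in E}|\{\ell:Z'_\ell>x_\ell\}|\le\frac1\theta\log\frac1{\Pb(Z\in E)} .
\]
\end{lemma}

\begin{lemma}[Coupling]\label{lem:coupling}
\leavevmode
\begin{enumerate}
\item If $\tau$ is a simple cone for a vertex $u$, then $\Pb(\tau_u=\tau)\ge\Pb(\tau'_u=\tau)$. If moreover $\tilde\tau$ is a simple cone for a vertex $v$ and shares no label with $\tau$, then
\[
\Pb(\tau_u=\tau,\ \tau_v=\tilde\tau)\ge\Pb(\tau'_u=\tau)\,\Pb(\tau'_v=\tilde\tau).
\]
\item Let $\tau$ be a sound cone for a root $e$. Condition on the event that $e$ is present and $\tau_e=\tau$. Then the marks can be coupled with independent cones $\tau'_\ell$, one for each leaf $\ell$ of $\tau$, so that
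\[
\Pb\big(|\{\ell:\tau_\ell\ne\tau'_\ell\}|>k\big)\le2e^{-h}.
\]
\end{enumerate}
\end{lemma}

\begin{definition}[Certificates]
We define $c_e(\tau,t)\in\{0,\dots,K\}$ by recursion on $t\ge0$. Along the way, $a_e(t)$ denotes the law of $c_e(\tau'_e,t)$, with tails $a_e(t;y)$.
\begin{enumerate}
\item If $\tau$ is not sound, then $c_e(\tau,t)=0$.
\item If $\tau$ is sound and $t<T$, then $c_e(\tau,t)=\Phi^t_\tau$.
\item If $\tau$ is sound and $t\ge T$, give the leaves independent values $Z_\ell$ with laws $a_\ell(t-T)$, and declare for $1\le y\le K$ that
\begin{equation}\label{eq:cert}
c_e(\tau,t)\ge y\quad\Longleftrightarrow\quad\Pb(H_y(Z)\le k)\le e^{-h}.
\end{equation}
\end{enumerate}
For a present root we write $C_e(t)=c_e(\tau_e,t)$.
\end{definition}

Certificates are monotone in time: non-decreasing if $z=0$, and non-increasing if $z=K$. For $t<T$ this is inherited from the messages. At the step from $T-1$ to $T$, let $\tau$ be sound and $y_0=c_e(\tau,T-1)=\Phi_\tau(z,\dots,z)$. If $z=0$, then $H_y=\infty$ for $y\le y_0$, so $c_e(\tau,T)\ge y_0$. If $z=K$, then $H_y=0$ for $y>y_0$, so $c_e(\tau,T)\le y_0$. At later steps the claim follows by induction, because the laws $a_\ell(t-T)$ move in the same direction and $H_y$ is non-decreasing.

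\begin{proposition}[Certificates are large]\label{prop:frequent}
For all roots $e$, all $t\ge0$ and all $y$,
\begin{equation}\label{eq:frequent}
a_e(t;y)\ge\Psi_e(m^-(t-1);y)-2\eps/3 .
\end{equation}
In particular, $(1-\theta)\,a_e(t;y)\ge m^-_e(t;y)$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, since $(1-\theta)a\ge\max\{a-\eps/3,0\}$ for $a\in[0,1]$. We prove both by induction on $t$.

For $t<T$, the variable $\Phi^t_{\tau'_e}$ has tails $\Psi_e(m(t-1);y)\ge\Psi_e(m^-(t-1);y)$, because the subtrees of $\cT_e$ are independent. So \eqref{eq:frequent} follows from \eqref{eq:sound} and $8\delta\le\eps/5$.

Let $t\ge T$ and consider the following experiment. Sample $\tau'_e$, give its leaves independent values $Z_\ell$ with laws $a_\ell(t-T)$, and thin them to $Z'$ as in Lemma~\ref{lem:thin}. \textit{Kill} each inner particle independently with probability $\theta$. Now evaluate the cone with leaf values $Z'$, letting killed particles output $0$. Call the result $W$. We estimate $\Pb(W\ge y)$ from both sides.

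By the induction hypothesis, the value of a leaf $\ell$ has tails at least $m^-_\ell(t-T)$. Suppose that every particle $c$ in generation $j+1$ has an output with tails at least $m^-_c(t-j-1)$, given its link. The outputs of different children are independent. So a particle $c'$ in generation $j$ has an output with tails at least $(1-\theta)\Psi_{c'}(m^-(t-j-1))$, which is at least $m^-_{c'}(t-j)$. On reaching $j=0$ we obtain
\begin{equation}\label{eq:Wlow}
\Pb(W\ge y)\ge\Psi_e(m^-(t-1);y)-\theta .
\end{equation}

Now condition on $\tau'_e=\tau$, where $\tau$ is sound and $c_e(\tau,t)<y$. By \eqref{eq:cert}, the set $E=\{H_y\le k\}$ has $\Pb(Z\in E)>e^{-h}$. Lemma~\ref{lem:thin} and \eqref{eq:lip} give
\[
\Eb H_y(Z')\le k+h/\theta .
\]
Given $Z'$, choose a set $Q$ of $H_y(Z')$ leaves whose reset brings $\Phi_\tau(Z')$ below $y$. If every leaf in $Q$ has a killed ancestor, then resetting $Q$ does not change $W$. Since killing can only lower the output, we then have $W<y$. Each leaf has $T$ inner ancestors, so a union bound over $Q$ and \eqref{eq:constants} yield
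\[
\Pb(W\ge y\mid\tau'_e=\tau)\le(1-\theta)^T\,\Eb H_y(Z')\le\eps/10 .
\]
Together with \eqref{eq:sound}, this shows that $\Pb(W\ge y)\le a_e(t;y)+\eps/5+\eps/10$. Comparing with \eqref{eq:Wlow} proves \eqref{eq:frequent}.
\end{proof}

\begin{proposition}[Certificates are correct]\label{prop:correct}
With probability at least $1-\eps/(10n)$, we have $X_e(t)\ge C_e(t)$ for all present roots $e$ and all $t\ge0$.
\end{proposition}

\begin{proof}
For $t<T$ the inequality always holds. By \eqref{eq:Tstep} and induction on $t$, it is enough to show that, with the stated probability,
\begin{equation}\label{eq:closed}
\Phi_{\tau_e}\big((C_\ell(t-T))_\ell\big)\ge C_e(t)\qquad\text{for all present $e$ and all $t\ge T$.}
\end{equation}
Fix a level $y$ and either a vertex or an ordered pair of vertices. Condition on the corresponding root $e$ being present, on its mark, and on $\tau_e=\tau$. We may assume that $\tau$ is sound, as otherwise $C_e(t)=0$. For each $t\ge T$ with $c_e(\tau,t)\ge y$, let $F_t$ be the event that the left side of \eqref{eq:closed} is less than $y$.

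Use the coupling of Lemma~\ref{lem:coupling}(2), and set $Z_\ell=c_\ell(\tau'_\ell,t-T)$. These variables are independent with laws $a_\ell(t-T)$. By \eqref{eq:cert}, we have $H_y(Z)>k$ except with probability $e^{-h}$. Moreover, except with probability $2e^{-h}$, we have $C_\ell(t-T)=Z_\ell$ for all but at most $k$ leaves. When both statements hold, $F_t$ does not occur. Thus $F_t$ has conditional probability at most $3e^{-h}$.

The events $F_t$ are nested, because all certificates are monotone in time in the same direction. Their union therefore also has conditional probability at most $3e^{-h}$. There are $n^2$ vertices and ordered pairs, and $K$ levels. A union bound and \eqref{eq:constants} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider any message system and a finite $t$. Only simple cones have positive certificates. So Lemma~\ref{lem:coupling}(1) gives $\Pb(C_v(t)\ge y)\ge a_v(t;y)$. By Propositions~\ref{prop:frequent} and~\ref{prop:correct},
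\[
\Pb(X_v(t)\ge y)\ge\Psi_v(m^-(t-1);y)-\frac{2\eps}3-\frac{\eps}{10n},
\]
and hence $\Pb(X_v(t)\ge y)\ge m^-_v(t;y)$.

Next let $\chi_v=1\{C_v(t)\ge y\}-a_v(t;y)$, and let $\rho_{uv}$ be the summand in the definition of $\rho_T$. By Lemma~\ref{lem:coupling}(1), the law of $(\tau_u,\tau_v)$ is within total variation distance $2\delta+\rho_{uv}$ of the law of two independent cones $\tau'_u,\tau'_v$. For the independent cones, the product corresponding to $\chi_u\chi_v$ has mean zero. Hence $\Eb\chi_u\chi_v\le4\delta+2\rho_{uv}$, and
\[
\Eb\Big(\frac1n\sum_v\chi_v\Big)^2\le4\delta+2\rho_T .
\]
We have $a_v(t;y)\ge m_v^-(t;y)$. Markov's inequality and Proposition~\ref{prop:correct} therefore give
\[
\Pb\Big(\frac{|\{v:X_v(t)\ge y\}|}n<\frac1n\sum_vm_v^-(t;y)-\lambda\Big)\le\frac{4\delta+2\rho_T}{\lambda^2}+\frac{\eps}{10n}.
\]

By Lemma~\ref{lem:messages}, these are the two lower bounds of the theorem. For the upper bounds, apply them to $K-X$. This is the message system with initial value $K$ and functions $x\mapsto K-g_e(S;K-x)$. The reflection sends the tail $m(y)$ to $1-m(K+1-y)$. So the lower iteration of the reflected system is the reflection of $m^+$, as required.

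Finally, $Y(t)=Y(\infty)$ for $t\ge nK$, and $m^\pm(t)$ increases to $m^\pm(\infty)$. None of the error bounds depends on $t$, so the case $t=\infty$ follows by taking limits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ae}]
The operator of the model $\Pb_q$ is $q+(1-s)\Psi$. For $\eps\le q\le s-\eps$, its perturbations in \eqref{eq:mpm} are exactly the operators for $q-\eps$ and $q+\eps$. This gives the first claim. The function $q\mapsto m^q_v(t;y)$ is non-decreasing with values in $[0,1]$. On $[\eps,s-\eps]$ the integrand is thus at most $m^{q+\eps}_v(t;y)-m^{q-\eps}_v(t;y)$, whose integral telescopes to at most $2\eps$. The remaining values of $q$ contribute at most $2\eps$.
\end{proof}

\subsection{Optimality of the radius}

The example uses the familiar mechanism of a rare nucleus that invades the whole graph \citep{AL}. A related use of nucleation for cores appears in \citet{BKN}.

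\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By a theorem of \citet{ES}, for every large $g$ there is a $4$-regular graph $\Gamma$ with girth at least $g$ and $M\le3^g$ vertices. Orient it along Euler tours, so that all in-degrees and out-degrees are $2$. Let $L=100^{2M}$. On $V(\Gamma)\times\mathbb Z_L$, join $(u,i)$ to $(v,i+1)$ whenever $u\to v$ is an arc. This graph covers $\Gamma$, so it is $4$-regular with girth at least $g$. Make each of its vertices a seed with probability $1/100$, and give it threshold $2$ otherwise. Finally, subdivide every edge by $j=\lfloor1/(100\eps)\rfloor$ new vertices of threshold $1$.

The resulting graph has $n=ML(1+2j)$ vertices, so $\log\log n\le1.2\,g$ for large $g$. Its girth is at least $g(j+1)\ge(120\eps)^{-1}\log\log n$.

Some layer $V(\Gamma)\times\{i\}$ consists entirely of seeds, except with probability at most $\exp(-L\,100^{-M})\to0$. Every vertex of the next layer is joined by paths of threshold-one vertices to two vertices of this layer. So the next layer becomes infected, and by induction so does the whole graph.

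On the other hand, we claim that $m^+\le0.04$ on links leaving an original vertex, and $m^+\le0.04+i\eps\le0.05$ on links leaving the $i$th new vertex of a path, counted in the direction of travel. These bounds are preserved by \eqref{eq:mpm}. Indeed, a new vertex adds $\eps$ to the incoming value, and an original vertex returns at most $0.01+3(0.05)^2+\eps<0.04$. It follows that $m^+_v(\infty;1)$ is at most $0.01+6(0.05)^2+\eps$ at original vertices and at most $0.1+\eps$ at new ones. Both numbers are less than $1/9$.
\end{proof}

Without the subdivision, the same proof gives $4$-regular graphs with girth of order $\log\log n$ that are completely infected by ordinary two-neighbor bootstrap percolation from seed density $1/100$. On the $4$-regular tree this density infects less than $4\%$ of the vertices.

\subsection{Resilience}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $\Psi$ be the operator before the shock, and let $U$ be the set of children that supply input $1$. If $|U|\le1$, the value of the rule equals the number of contagious children in $U$. Otherwise the two numbers differ by at most $|U|\le|U|(|U|-1)$. By independence of the pair marks,
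\begin{equation}\label{eq:linear}
|\Psi_e(m)-(\cB m)_e|\le\Eb\,|U|(|U|-1)\le\Delta^2\|m\|_\infty^2 .
\end{equation}
After the shock the operator is $q+(1-q)\Psi$. By Assumption~\ref{ass:seq}, Theorem~\ref{thm:main} applies for every fixed $\eps$ once $n$ is large. Put $\alpha_0=\gamma b/(2\Delta^2)$.

For part 1, monotonicity in $q$ allows us to assume that $q\le\gamma/6$. Take $\eps=q/2$, so that $m^-(0)\ge(q/2)\varphi$. If $m^-(t)\ge\alpha\varphi$ with $\alpha\le\alpha_0$, then \eqref{eq:linear} gives, on every link with $\varphi\ge b$,
\[
m^-(t+1)\ge(1-q)\big((1+\gamma)\alpha\varphi-\Delta^2\alpha^2\big)\ge(1-q)(1+\gamma/2)\alpha\varphi\ge(1+\gamma/4)\alpha\varphi .
\]
On the other links the final bound is trivial. Hence $m^-(\infty)\ge\alpha_0\varphi$. For every $\alpha\le\alpha_0$ and all large $n$ we obtain
\[
I_n(q)\ge(1-q)\Big(\frac\alpha n\sum_v(\cB\varphi)_v-\Delta^2\alpha^2\Big).
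\]
For a small fixed $\alpha$, the limit inferior of the right side is bounded away from zero uniformly in $q$.

For part 2, take $\eps=q$ and $\alpha=4q/(\gamma b)$, with $q$ so small that $\alpha\le\alpha_0$. On every link,
\[
2q+\Psi(\alpha\varphi)\le2q+(1-\gamma)\alpha\varphi+\Delta^2\alpha^2\le\alpha\varphi .
\]
So $m^+(t)\le\alpha\varphi$ for all $t$, and $\Pb(v\in\D_\infty)\le m^+_v(\infty)\le2q+\Delta\alpha$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Edge probabilities of arbitrary rank}\label{sec:rank}

When the edge probabilities are small, the equations reduce to one unknown per vertex. Let the edges be undirected and unweighted. Give each vertex an independent random threshold function $r_v:\N_0\to\N_0$, and let $v$ become infected once $r_v(\deg v)$ of its neighbors are infected. Constant functions give bootstrap percolation, and functions proportional to the degree, rounded up, give the Watts model. For $r_v(d)=\max\{d-\kappa+1,0\}$, the uninfected vertices at the end form the $\kappa$-core.

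For $x\in[0,1]^n$ and $i\in\{0,1\}$ define
\[
F^i_v(x)=\Pb\big(A\ge r_v(A+A'+i)\big),\qquad A\sim\Poi\Big(\sum_wp_{vw}x_w\Big),\quad A'\sim\Poi\Big(\sum_wp_{vw}(1-x_w)\Big),
\]
where $A$, $A'$ and $r_v$ are independent. Starting from $x^\pm(-1)=0$, let $x^\pm(t)$ be $F^1(x^\pm(t-1))\pm\eps$, truncated to $[0,1]$. As before, $t=\infty$ denotes the limit, which is the least fixed point.

\begin{corollary}\label{cor:rank}
Suppose that $\sum_wp_{vw}\le\Delta$ for all $v$, with $\Delta$ fixed, and that $p_*=\max p_{vw}$ tends to zero faster than every power of $1/\log n$. For every fixed $\eps\in(0,1)$ and every sequence $t=t(n)\in\N_0\cup\{\infty\}$, with probability tending to one,
\[
\frac1n\sum_vF_v^0(x^-(t-1))-2\eps\le\frac{|\D_t|}n\le\frac1n\sum_vF_v^0(x^+(t-1))+2\eps .
\]
\end{corollary}

\begin{proof}
Assume $\Delta\ge1$. A repeated label in $\cT_e$ requires a particle $\pi$, possibly the parent, and a particle $\pi'$ having a child with the label of $\pi$, where that child is neither $\pi$ nor an ancestor of $\pi$. Given the ancestral lines of $\pi$ and $\pi'$, such a child exists with probability at most $p_*$. Classify the pairs $(\pi,\pi')$ by their two generations and the generation of their last common ancestor. Their expected number is then seen to be at most $2(2T+1)^3\Delta^{4T}$. Thus
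\[
\delta_T\le2(2T+1)^3\Delta^{4T}p_* .
\]
Summed over $u$, the expected number of particles with a given label in generations $0,\dots,T$ of $\cT_u$ is at most $(T+1)\Delta^T$. Hence $\rho_T\le(T+1)^2\Delta^{2T}/n$. Both bounds tend to zero for $T=O(\log\log n)$, so Theorem~\ref{thm:main} applies with $\eps/2$ in place of $\eps$.

Consider the profile that equals $x_w$ on all links leaving $w$. Replace the indicator of each edge at $u$ by a Poisson variable of the same mean. For a link $(u,v)$, also add a Poisson term for $w=v$. These changes cost at most $(\Delta+1)p_*\le\eps/2$ in total variation. So $\Psi_{(u,v)}$ is within $\eps/2$ of $F^1_u(x)$, and $\Psi_u$ is within $\eps/2$ of $F_u^0(x)$. By induction, $m^-_{(u,v)}(t)\ge x^-_u(t)$ and $m^+_{(u,v)}(t)\le x^+_u(t)$. It follows that $m_v^-(t)\ge F_v^0(x^-(t-1))-\eps$ and $m_v^+(t)\le F_v^0(x^+(t-1))+\eps$. Now use part 2 of the theorem with $\lambda=\eps$.
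\end{proof}

The same proof covers independent arcs $w\to v$ with probabilities $p_{wv}$ and thresholds that do not depend on the degree, provided that row and column sums are bounded. In that case
\[
F_v^0(x)=F_v^1(x)=\Pb\Big(\Poi\Big(\sum_wp_{wv}x_w\Big)\ge r_v\Big).
\]
This is the operator of \citet{DL} with every vertex forming a type of its own. Their bounded kernels have $p_*=O(1/n)$. Corollary~\ref{cor:rank} also admits matrices in which each vertex has only $(\log n)^{\omega(1)}$ potential neighbors.

\subsection{A cascade that the local limit does not see}\label{sec:wave}

Arrange the vertices on a cycle, and join two of them with probability $c/(2w)$ if their distance is at most $w$. Let $w=o(n)$ and $\log w/\log\log n\to\infty$. Take an interval of $w$ seeds, and give all other vertices a fixed threshold $r\ge2$. The local limit is a Poisson tree without seeds, and $o(n/w)$ rounds infect only $o(n)$ vertices.

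Put $\psi(x)=\Pb(\Poi(cx)\ge r)$, and let $c$ be so large that $\psi(1/9)>1/2$. By Markov's inequality $c>4r$, so $\psi$ is strictly concave on $[1/2,1]$. It has a unique fixed point $x_*$ there. We claim that $|\D_\infty|/n\to x_*$ in probability.

Suppose that $x^-(t)\ge1/2$ on an interval of at least $w$ vertices, as is the case at $t=0$. A vertex within distance $w/2$ of this interval has at least $w/2-1$ potential neighbors in it. At such a vertex, $x^-(t+1)\ge\psi(1/9)-\eps\ge1/2$ for large $w$ and small $\eps$. Hence $x^-(\infty)\ge1/2$ everywhere. Its minimum $\mu$ satisfies $\mu\ge\psi(\mu)-\eps$, so $\mu\ge x_*-o(1)$ as $\eps\to0$. Conversely, at distance more than $jw$ from the seeds, $x^+(\infty)$ is at most the $j$th iterate of $\min\{\psi+\eps,1\}$ started from $1$. The claim follows from Corollary~\ref{cor:rank} on letting $n\to\infty$, then $\eps\to0$, and then $j\to\infty$.

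\subsection{Clearing in financial networks}

Let the mark of an edge specify a debtor, a creditor and the net amount owed. Let $\omega_v$ specify the external assets and liabilities of bank $v$. Write $\bar L_v$ for its total liabilities, and $A_v(x)$ for its assets when each debtor $w$ fails to pay a fraction $x_w/K$ of its debt. For a recovery rate $\alpha\in[0,1]$, set $f_v=0$ if $A_v(x)\ge\bar L_v$. Otherwise let $f_v$ be $K(1-\alpha A_v(x)/\bar L_v)$, rounded to an integer. Apart from the rounding, this is the model of \citet{EN} for $\alpha=1$, and a model with default costs as in \citet{RV} for $\alpha<1$.

Consistent rounding down and consistent rounding up give two monotone cascades that satisfy Assumption~\ref{ass:echo}. Their final states, divided by $K$, enclose the loss fractions of the greatest clearing vector. Theorem~\ref{thm:main} therefore bounds the loss distribution of every bank at equilibrium by solutions of distributional fixed point equations, which are of the type proposed by \citet{Hurd}. The discretization can be very fine: taking $K$ as large as $\exp((\log n)^{O(1)})$ changes the required radius only by a constant factor.

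\appendix

\section{Coupling the graph with the branching process}\label{app:coupling}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
A simple cone prescribes the marks of its inner labels and of all pairs that contain an inner label. Its probability in the graph is the product of the probabilities of these marks. Its probability in the branching process is the same product, except that a null mark between two inner labels is counted twice. The same comparison holds for two simple cones without a common label. This proves part 1.

For part 2, number the leaves $1,\dots,N$, and let $R_0$ be the set of all labels of $\tau$, including the leaves and the parent. Sample the independent cones $\tau'_1,\dots,\tau'_N$ in this order. Within a cone, treat the particles in breadth-first order and sample their marks one at a time. When a particle labeled $x$ draws a non-null mark for the pair $xw$, we say that it \textit{produces} the label $w$. Let $L_\ell$ be the list of labels produced by $\tau'_\ell$. The lists are independent. Since $\tau$ is sound,
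\begin{equation}\label{eq:lists}
\Pb(\text{the concatenation of $L_1,\dots,L_N$ repeats a label or meets $R_0$})\le1/8 .
\end{equation}

For a set $R$ of labels put
\[
d_j(R)=\sum_{\ell>j}\Pb(L_\ell\cap R\ne\emptyset).
\]
This is subadditive in $R$ and non-increasing in $j$. We claim that $d_j(\{x\})\le2$ for every label $x$. Indeed, the number $\nu$ of lists $L_\ell$ with $\ell>j$ that contain $x$ is a sum of independent indicators. By \eqref{eq:lists},
\[
7/8\le\Pb(\nu\le1)\le e\,\Eb e^{-\nu}\le\exp\big(1-(1-e^{-1})\,d_j(\{x\})\big),
\]
which gives the claim.

{\em Phases:}
A \textit{phase} starts at the beginning of a list with $R=\emptyset$. It reads successive labels, continuing into later lists, and adds each of them to $R$. It \textit{ends}, in the list $L_j$ say, as soon as the label just read was already in $R\cup R_0$, or the enlarged set satisfies $d_j(R)\ge1$. The rest of $L_j$ is skipped, and a new phase starts with $L_{j+1}$. The first phase starts with $L_1$, and the last one may exhaust the lists without ending. The final set of a phase that ends in $L_j$ satisfies $d_j(R)\le3$.

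Condition on all lists before the start of a phase. If the phase ends for the first reason, then the event in \eqref{eq:lists} occurs among the remaining lists. If it ends for the second reason, then a later list meets $R$ with conditional probability at least $1-e^{-1}$, and again that event occurs among the remaining lists. So the phase ends with probability at most $(1/8)/(1-e^{-1})<e^{-1}$. The number $J$ of phases that end therefore satisfies $\Pb(J>h)\le e^{-h}$.

Let $I_\ell$ be the indicator that $L_\ell$ meets the final set of a phase that ended in an earlier list. Put $\pi_\ell=\Eb(I_\ell\mid L_1,\dots,L_{\ell-1})$. Each phase that ends contributes at most $3$ to $\sum_\ell\pi_\ell$, so $\sum_\ell\pi_\ell\le3J$. Successive conditioning gives
\[
\Eb\exp\Big(\sum_\ell I_\ell-(e-1)\sum_\ell\pi_\ell\Big)\le1 .
\]
Hence $\sum_\ell I_\ell\le h+3(e-1)J$ except with probability $e^{-h}$. Altogether, except with probability $2e^{-h}$,
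\begin{equation}\label{eq:bad}
J+\sum_\ell I_\ell\le8h .
\end{equation}

{\em Construction of the graph:}
The conditioning on $\tau_e=\tau$ fixes the stars of the inner labels of $\tau$. All other marks of the graph are independent with their original laws, and we call them \textit{free}. A label is \textit{seen} once it lies in $R_0$ or has been read by a phase. The leaf $\ell$ is \textit{interrupted} immediately after its cone first produces a label that was already seen or that ends a phase. If $\ell$ is interrupted, then a phase ends in $L_\ell$ or $I_\ell=1$. On the event \eqref{eq:bad}, at most $8h$ leaves are interrupted.

While sampling $\tau'_\ell$, and until $\ell$ is interrupted, we copy each sampled mark into the graph if its counterpart there is still free. That counterpart then ceases to be free. We say that a particle is \textit{processed} if its sampling begins before the interruption of its leaf. At the end we sample all remaining free marks independently. Each decision to copy is made before the mark is sampled, so the graph has the correct conditional law.

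Call a leaf \textit{spoiled} if it is interrupted, or if its label caused the interruption of another leaf. On the event \eqref{eq:bad}, at most $16h=k$ leaves are spoiled. It remains to show that $\tau_\ell=\tau'_\ell$ for every unspoiled leaf $\ell$.

Let $x$ be the label of an inner particle of $\tau'_\ell$. Either $x$ is the label of $\ell$, or $x$ was unseen when it was produced. In both cases, $x$ is not an inner label of $\tau$ and no earlier processed particle has label $x$. Hence $\omega_x$ is copied. The mark of the edge from $x$ to its parent also agrees with the graph: it is fixed by $\tau$ in the first case, and it was free and hence copied in the second.

Consider any other pair $xw$. If it is free when sampled, it is copied. Otherwise $w$ is the label of an inner particle of $\tau$ or of a particle processed earlier. Then $w$ is seen, so the sampled mark is null, because $\ell$ is not interrupted. We check that the mark in the graph is null as well.
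\begin{itemize}
\item Suppose that $w$ is an inner label of $\tau$. Since $\tau$ is simple, $x$ occurs in $\tau$ at most once, as the leaf $\ell$, and its only inner neighbor is then its parent. So the mark is null.
\item Suppose that a non-null mark was copied when $w$ was processed. Then $w$ produced $x$. If $x$ is the label of $\ell$, this interrupted an earlier leaf and spoiled $\ell$. If not, then $x$ was produced both by $w$ and by its own parent. The later of the two productions took place within $\tau'_\ell$ and interrupted $\ell$. Both cases contradict the choice of $\ell$.
\end{itemize}
Thus every inner particle of $\tau'_\ell$ carries the actual star of its label, and $\tau_\ell=\tau'_\ell$.
\end{proof}

\section{Proofs of auxiliary results}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
If $m\le m'$, the inputs can be coupled so that those with laws $m$ are pointwise no larger. Since the rules are non-decreasing, $\Psi(m)\le\Psi(m')$. Each iteration starts from the least profile, so it is non-decreasing and stays below every fixed point of that iteration. Given the star, the probability that defines $\Psi_e$ is a polynomial in finitely many entries of $m$. By dominated convergence, $\Psi$ is continuous under pointwise limits. Hence the limit is a fixed point.
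\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:messages}]
We omit the mark from present links. Suppose first that every edge has a sender. The rule of $u$ uses only the inputs from neighbors that send to $u$. By induction on $t$, we have $X_{(u,v)}(t)=Y_u(t)$ whenever $u$ is the sender on $uv$. It follows that $X_u(t)=Y_u(t)$.

Now let $K=1$. Induction gives $X_{(u,v)}(t)\le X_u(t)\le Y_u(t)$, and all messages are non-decreasing in $t$. Let $t_u$ be the infection time of $u$. We show by induction on $t_u<\infty$ that $X_u(t_u)=1$, and that $X_{(u,v)}(t_u)=1$ for every neighbor $v$ with $t_v\ge t_u$. The neighbors $w$ with $t_w<t_u$ suffice to make the rule of $u$ return $1$, and $v$ is not one of them. By the induction hypothesis, each of them has $X_{(w,u)}(t_u-1)\ge X_{(w,u)}(t_w)=1$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
We begin with one coordinate. Let $\mu$ be its law and $\mu'$ the thinned law, and let $\nu$ be any law absolutely continuous with respect to $\mu$. We describe these laws by their tails, so that $\mu'(y)=(1-\theta)\mu(y)$ for $y\ge1$. Apply the variational formula for relative entropy to the function $-\theta\,1\{\cdot\ge y\}$. Using $1-e^{-\theta}\ge\theta(1-\theta)$, we get
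\[
\KL(\nu\,\|\,\mu)\ge-\theta\nu(y)-\log\big(1-(1-e^{-\theta})\mu(y)\big)\ge\theta\big(\mu'(y)-\nu(y)\big).
\]
So $\mu'(y)\le\nu(y)+\beta$ for all $y$, where $\beta=\KL(\nu\,\|\,\mu)/\theta$. Let $U$ be uniform on $(0,1)$, and let $U^*$ be $U-\beta$ modulo $1$. Put
\[
V'=\max\{y\ge0:\mu'(y)\ge U\},\qquad V=\max\{y\ge0:\nu(y)\ge U^*\}.
\]
Then $V'$ has law $\mu'$ and $V$ has law $\nu$. Moreover, $V'\le V$ whenever $U>\beta$. Hence $\Pb(V'>V)\le\KL(\nu\,\|\,\mu)/\theta$.

In general, let $\mu_\ell$ be the law of $Z_\ell$, and let $V$ have the law of $Z$ conditioned on $E$. Generate the pairs $(Z'_\ell,V_\ell)$ one after another by the coupling above. At step $\ell$, take for $\nu$ the conditional law $\nu_\ell$ of $V_\ell$ given $V_1,\dots,V_{\ell-1}$. Given the past, $Z'_\ell$ always has law $\mu'_\ell$, so $Z'$ has the required product law. By the chain rule for relative entropy,
\[
\Eb\,|\{\ell:Z'_\ell>V_\ell\}|\le\frac1\theta\sum_\ell\Eb\KL(\nu_\ell\,\|\,\mu_\ell)=\frac1\theta\log\frac1{\Pb(Z\in E)} .
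\]
Since $V\in E$, the lemma follows.
\end{proof}

\end{document}
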